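\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}\nolimits}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\let\epsilon=\varepsilon

\begin{document}
\title{Polynomial bounds for off-diagonal vector space Ramsey numbers\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_q(t)$ be the least $n$ such that every subset of $\F_q^n$ of density at least $q^{1-t}$ contains a line in each direction of some $t$-dimensional subspace. This number bounds the vector space Ramsey number $R_q(2,t)$. Frederickson and Yepremyan conjectured that it is polynomial in $t$, and Hunter and Pohoata proved this for $q=2$. We prove the conjecture for every odd prime $p$, showing that $\Omega(t^{p-2})\le m_p(t)\le t^{C_p}$. In particular $R_p(2,t)$ is polynomial in $t$. The best previous bound was exponential for $p=3$, and no exponential bound was known for $p\ge5$.
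\end{abstract}

\section{Introduction}

This paper is about lines in dense subsets of finite vector spaces and the Ramsey numbers they control. Write $R_q(s,t)$ for the least $n$ such that, however the one-dimensional subspaces of $\F_q^n$ are colored red and blue, some $s$-dimensional subspace is entirely red or some $t$-dimensional subspace is entirely blue. Graham, Leeb, and Rothschild \cite{GLR} proved that these numbers are finite. The first off-diagonal case, $s=2$, is the analogue of the graph Ramsey number $R(3,t)$. Nelson and Nomoto \cite{NN} showed that $R_2(2,t)\le(t+1)2^t$, and the following bounds were obtained in \cite{FY}.

\begin{theorem}[Frederickson, Yepremyan]
We have $R_2(2,t)=O(t6^{t/4})$ and $R_3(2,t)=O(tC^t)$, where $C\approx13.901$.
\end{theorem}

These bounds come from an extremal problem. The \emph{direction set} of $A\subseteq\F_q^n$ is
\[A^\to:=\{h: x+\F_qh\subseteq A\text{ for some }x\}.\]
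Let $m_q(t)$ be the least $n$ for which $A^\to$ contains a $t$-dimensional linear subspace whenever $|A|\ge q^{n-t+1}$. Then $R_q(2,t)\le m_q(t)$ for $t\ge2$ \cite[Lemma 6.2]{FY}. Frederickson and Yepremyan pointed out that for $q\ge4$ not even an exponential bound on $m_q(t)$ was known, and they proposed the following.

\begin{conjecture}[Frederickson, Yepremyan]\label{conj}
For every $q$, the number $m_q(t)$ is bounded by a polynomial in $t$.
\end{conjecture}

Over $\F_2$ the direction set is the sumset $A+A$. Hunter and Pohoata \cite{HP} settled this case using the work of Kelley and Meka \cite{KM}.

\begin{theorem}[Hunter, Pohoata]
We have $R_2(2,t)\le m_2(t)=O(t^7)$.
\end{theorem}

For larger $q$ the direction set is no longer a convolution, and it can be governed by polynomials of degree as high as $q-1$. We prove Conjecture \ref{conj} for all remaining prime fields.

\begin{theorem}\label{thm:ramsey}
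For every odd prime $p$ there is a constant $C_p$ such that, for all $t\ge2$,
\[R_p(2,t)\le m_p(t)\le t^{C_p}.\]
Moreover, $m_p(t)=\Omega(t^{p-2})$.
\end{theorem}

The upper bound follows from a density theorem.

\begin{theorem}\label{thm:density}
For every odd prime $p$ there is a constant $C$ with the following property. Let $\ell\ge2$ and $n\ge\ell^C$, and let $A\subseteq\F_p^n$ have density at least $2^{-\ell}$. Then there is an affine subspace $W=x_0+V$, of dimension at least $\ell$, on which $A$ has density $\alpha\ge2^{-\ell-1}$ and such that
\[|\{x\in W:x+\F_ph\subseteq A\}|\ge\tfrac12\alpha^p|W|\]
for all but at most a $2^{-\ell}$ proportion of $h\in V$.
\end{theorem}

In particular, for large $n$ a subset of $\F_p^n$ containing no line has density at most $2^{-n^{c}}$, where $c=c(p)>0$. This special case is the finite field counterpart of the recent quasipolynomial bound in Szemer\'edi's theorem \cite{OAI}. Theorem \ref{thm:ramsey} needs more than the existence of lines. We cannot simply look for a $t$-dimensional affine subspace inside $A$, since for a random set this requires $n$ to be exponential in $t$. Instead we must reach every direction outside an exponentially small set.

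The proof has three parts. Section \ref{sec:count} shows that an upper bound on a grid norm of $A$ forces lines in almost every direction. Section \ref{sec:grid} shows that a large grid norm gives a density increment on the zero set of a few polynomials. Section \ref{sec:subspace} finds a large subspace on which no such increment exists. The last two parts share a lifting lemma, proved in Section \ref{sec:lift}.

We owe the overall strategy to \cite{OAI}: comparing shifts at successively lower degrees, counting from one-sided bounds, and lifting increments from sampled regions with parameters chosen in decreasing order of degree. We use no statement from that paper. Grid norms were used for sparse counting in \cite{KLM,FHHK}, and the reflection in Section \ref{sec:count} is a form of the unbalancing argument of \cite{KM}. Simultaneous decompositions into spread sets appear in \cite{JLLOS}, and Green and Tao \cite{GT} passed to random subspaces of high-rank quadrics in their work on four-term progressions. The deepest input is Mili\'cevi\'c's recent inverse theorem for the Gowers norms \cite{M26}.

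\section{Preliminaries}

Throughout, $p$ is a fixed odd prime, $d=p-1$, and $e(a)=\exp(2\pi ia/p)$. Vector spaces are finite and over $\F_p$, and $G$ denotes one of them. Affine spaces are treated as vector spaces by choosing an origin. All polynomials have degree at most $d$, so they are determined by their values. Implied constants depend only on $p$, and on $\epsilon$ when it is present. The parameters $K$ and $L$ are integers that are at least $2$. A \emph{large power} of $L$ means $L^C$, where the integer $C$ is large in terms of the constants already chosen.

A \emph{system of type} $\br=(r_1,\dots,r_d)$ is a list of $|\br|:=\sum_jr_j$ polynomials, of which $r_j$ are declared to have degree at most $j$. Its common zero set is a \emph{cell of type} $\br$. A \emph{$(j,r)$-cell} is the zero set of at most $r$ polynomials of degree at most $j$. By Warning's second theorem \cite{W},
\begin{equation}\label{eq:warning}
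\text{a nonempty cell defined by $r$ polynomials has density at least }p^{-dr}.
\end{equation}

We use the \emph{box inequality}: if $F$ is a function of $t_1,\dots,t_j$, and each $w_s$ is $1$-bounded and independent of $t_s$, then $|\E Fw_1\cdots w_j|$ is at most the box norm of $F$. The Gowers norm $\|u\|_{U^j}$ is the box norm of $u(t_1+\dots+t_j)$. It satisfies $|\E u\,e(P)|\le\|u\|_{U^{j}}$ when $\deg P<j$. If $\deg P\le j$, then the $j$-fold difference of $P$ is a multilinear form $T_P(t_1,\dots,t_j)$, and $\|e(P)\|_{U^j}^{2^j}=\E e(T_P)$.

We need three known results. The first is from \cite{M26}.

\begin{theorem}[Mili\'cevi\'c]\label{thm:inverse}
Let $1\le j\le d$. If $|u|\le1$ and $\|u\|_{U^{j+1}}\ge2^{-L}$, then $|\E u\,e(P)|\ge2^{-L^{O(1)}}$ for some polynomial $P$ of degree at most $j$.
\end{theorem}

\begin{theorem}[Janzer, Mili\'cevi\'c]\label{thm:rank}
Let $1\le j\le d$ and $\deg P\le j$. If $\|e(P)\|_{U^j}\ge2^{-L}$, and in particular if $|\E e(P)|\ge2^{-L}$, then
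\[P=P_0+\sum_{k=1}^{\rho}P_kP_k',\qquad\rho\le L^{O(1)},\]
where all of $P_0,P_k,P_k'$ have degree less than $j$ and $\deg P_k+\deg P_k'\le j$.
\end{theorem}

Indeed, \cite{J,M19} bound the partition rank of $T_P$ by $L^{O(1)}$, and $P(x)-T_P(x,\dots,x)/j!$ has degree less than $j$. For $j=1$ the conclusion says that $P$ is constant.

A subset of an affine space is \emph{$(\zeta,r)$-spread} if its density on every affine subspace of codimension at most $r$ is at most $1+\zeta$ times its overall density. Write $\mu_B$ for the indicator of $B$ normalized to have mean $1$, and let $*$ be normalized convolution. The third result is from \cite{KM}; see also \cite{BS}.

\begin{theorem}[Kelley, Meka]\label{thm:KM}
For every $\epsilon>0$ there are $\epsilon_1>0$ and $C_1$ such that the following holds. If $B,C\subseteq G$ have density at least $2^{-L}$ and are $(\epsilon_1,L^{C_1})$-spread, then $|\mu_B*\mu_C-1|\le\epsilon$ outside a set of density at most $2^{-L}$.
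\end{theorem}

Finally, the \emph{grid norm} of a nonnegative function $f$ on $G$ is defined by
\[\|f\|_{j,R}^{R^j}:=\E\prod_{a\in[R]^j}f(x^1_{a_1}+\dots+x^j_{a_j}),\]
where the $x^s_i$ are independent and uniform in $G$. Applying H\"older's inequality in each of the $j$ directions in turn shows that, for every $\mathcal A\subseteq[R]^j$,
\begin{equation}\label{eq:holder}
\E\prod_{a\in\mathcal A}f(x^1_{a_1}+\dots+x^j_{a_j})\le\|f\|_{j,R}^{|\mathcal A|}.
\end{equation}
Taking $\mathcal A$ inside a face, we see that the same bound holds for subsets of grids of lower dimension.

\section{Counting Lines with Restricted Directions}\label{sec:count}

In the next lemma the weight $\nu$ on the direction is not assumed to be pseudorandom in any way.

\begin{lemma}\label{lem:count}
There is $\epsilon_0=\epsilon_0(p)\in(0,1)$ such that the following holds. Let $f,\nu:G\to[0,2^L]$ have mean $1$, and let $R\ge L/\epsilon_0$ be even. If $\|f\|_{p,R}\le1+\epsilon_0$, then
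\[\E_{x,h}\nu(h)\prod_{c\in\F_p}f(x+ch)\ge\tfrac12.\]
\end{lemma}

\begin{proof}
For $I\subseteq\F_p$ put $\Lambda_I=\E\nu(h)\prod_{c\in I}f(x+ch)$, so that $\Lambda_I=1$ when $|I|\le1$. We claim that, for distinct $a,b\in I$,
\begin{equation}\label{eq:reflect}
3\Lambda_{I\setminus\{a,b\}}+3\Lambda_{I\setminus\{a\}}+3\Lambda_{I\setminus\{b\}}-\Lambda_I\le8(1+\epsilon_0)^{2p}.
\end{equation}
Induction on $|I|$ then gives $\Lambda_I\ge1-O(\epsilon_0)$, which proves the lemma.

Take independent uniform variables $z_\infty$ and $z_c$ ($c\in I$), and put $h=\sum_{c\in I}z_c$ and $x=z_\infty-\sum_{c\in I}cz_c$. Then $f_\infty:=\nu(h)$ does not involve $z_\infty$. For $c\in I$, the argument of $f_c:=f(x+ch)$ does not involve $z_c$, and it involves each other variable with a nonzero coefficient. List the indices other than $a,b$ as $c_1=\infty,c_2,\dots,c_m$, where $m=|I|-1\le p-1$. Let
\[\gamma(s,s')=(3+3s+3s'-ss')/8.\]
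For $0\le i\le m$, take $R$ independent copies of each of $z_{c_1},\dots,z_{c_i}$ and one copy of every other variable. Let $\Theta_i$ be the expected value of the product of $\gamma(f_a,f_b)f_{c_{i+1}}\cdots f_{c_m}$ over the $R^i$ ways of selecting copies. The left side of \eqref{eq:reflect} is $8\Theta_0$.

Let $w$ be the product of the $R^{i-1}$ factors $f_{c_i}$ in $\Theta_{i-1}$. It does not involve $z_{c_i}$. Since $R$ is even, H\"older's inequality gives $\Theta_i\ge0$ and
\[|\Theta_{i-1}|\le\|w\|_{R/(R-1)}\Theta_i^{1/R}\le\|w\|_\infty^{1/R}(\E w)^{1-1/R}\Theta_i^{1/R}.\]
We have $\E w\le(1+\epsilon_0)^{R^{i-1}}$. For $i=1$ this holds because $\E\nu=1$, and for $i>1$ it follows from \eqref{eq:holder} after rescaling the variables. Also $2^{L/R}\le1+\epsilon_0$. Hence
\[|\Theta_0|\le(1+\epsilon_0)^{2m}\Theta_m^{1/R^m}.\]

To bound $\Theta_m$, put $v(s)=\frac12(\sqrt3,s)\in\mathbb R^2$, and let $J$ be the reflection in the line spanned by the unit vector $v(1)$. Then
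\[\langle v(s),v(s')\rangle=(3+ss')/4,\qquad\langle v(s),Jv(s')\rangle=\gamma(s,s').\]
Let $\Phi_a=\E_{z_b}\bigotimes v(f_a)$ and $\Phi_b=\E_{z_a}\bigotimes v(f_b)$, where the tensor products run over the $R^m$ selections. Then $\Theta_m=\E\langle\Phi_a,J^{\otimes R^m}\Phi_b\rangle$. As $J$ is orthogonal, $\Theta_m^2\le\E\|\Phi_a\|^2\,\E\|\Phi_b\|^2$. Now
\[\E\|\Phi_a\|^2=\E\prod\frac{3+f_af_a'}4,\]
where $f_a'$ is evaluated with an independent copy of $z_b$. Expanding this product gives a convex combination of averages over at most $2R^m$ points of a grid of dimension $m+1\le p$. By \eqref{eq:holder} it is at most $(1+\epsilon_0)^{2R^m}$, and the same holds for $\Phi_b$. Thus $|\Theta_0|\le(1+\epsilon_0)^{2m+2}$, proving \eqref{eq:reflect}.
\end{proof}

\section{A Lifting Lemma}\label{sec:lift}

Twice we will meet a cell that depends on a random parameter, and we will need to replace it with a cell that is defined globally. We treat both situations at once.

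A \emph{frame of degree $D$}, where $0\le D\le d$, consists of a finite probability space $\Omega$, a vector space $X$, and the following classes of families indexed by $\omega\in\Omega$.
\begin{itemize}
\item A class $\cF$ of families $(F_\omega)$ of $1$-bounded functions on $X$, closed under products.
\item For $1\le i\le D$, a class $\cG_i$ of families $(Q_\omega)$ of polynomials on $X$ of degree at most $i$, such that $(e(\mu Q_\omega))\in\cF$ for every $\mu\in\F_p$. We call these families \emph{global} and give them \emph{weight} $i$.
\end{itemize}
The frame \emph{detects at scale $K$ with exponent $C_0$} if the following holds for $1\le i\le D$. Suppose that $F\in\cF$, that $\cE\subseteq\Omega$ has probability at least $2^{-K}$, and that for each $\omega\in\cE$ we are given a polynomial $P_\omega$ of degree at most $i$ with $|\E_XF_\omega e(P_\omega)|\ge2^{-K}$. Then some $Q\in\cG_i$ satisfies
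\[\E_\omega1_\cE(\omega)\,|\E_Xe(P_\omega-Q_\omega)|\ge2^{-K^{C_0}}.\]
For formal polynomials in weighted variables, the type of a system refers to weighted degree.

\begin{lemma}\label{lem:lift}
For every $C_0$ there is $C_1$ such that the following holds. Suppose that a frame of degree $D$ detects with exponent $C_0$ at all scales between $L$ and $L^{C_1}$. Let $g\in\cF$ be real-valued, and let $\br$ be a type with $|\br|\le L$ and $r_j=0$ for $j>D$. Suppose that, with probability at least $2^{-L}$, some cell $Y_\omega\subseteq X$ of type $\br$ satisfies $\E_Xg_\omega1_{Y_\omega}\ge2^{-L}$. Then there are a tuple $Q$ of at most $L^{C_1}$ global families and a formal system $\Gamma$ of type $\br$ such that, with probability at least $2^{-L^{C_1}}$,
\[\E_Xg_\omega1[\Gamma(Q_\omega)=0]\ge2^{-L^{C_1}}.\]
\end{lemma}

\begin{proof}
Implied constants may depend on $C_0$. For $i=D,D-1,\dots,0$ we construct a number $L_i\le L^{O(1)}$, an event $\cE_i$ of probability at least $2^{-L_i}$, and a tuple $Q$ of at most $L_i$ global families. For each $\omega\in\cE_i$ we also construct a tuple $P_\omega$ of at most $L_i$ \emph{local} polynomials on $X$, each with a weight at most $i$ that bounds its degree, and a formal system $\Gamma_\omega$ of type $\br$, such that
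\begin{equation}\label{eq:score}
\E_Xg_\omega1[\Gamma_\omega(Q_\omega,P_\omega)=0]\ge2^{-L_i}.
\end{equation}
Local polynomials of weight $0$ are constants, and we substitute them into $\Gamma_\omega$ as they arise. For $i=D$, take $Q$ empty and let $P_\omega$ be the equations of $Y_\omega$. At $i=0$ no local polynomials remain. There are then only $2^{L^{O(1)}}$ possibilities for $\Gamma_\omega$, and the most popular one proves the lemma.

We now pass from $i\ge1$ to $i-1$. Fix $\omega\in\cE_i$. Call a coefficient vector $\lambda$ \emph{relevant} if, for some $\mu$,
\begin{equation}\label{eq:relevant}
|\E_Xg_\omega e(\mu\cdot Q_\omega+\lambda\cdot P_\omega)|\ge2^{-L_i-1}p^{-2L_i}.
\end{equation}
Project the relevant vectors to the coordinates of weight $i$, and choose relevant vectors $\lambda^1,\dots,\lambda^m$ whose projections are a basis for the span of these projections. Make an invertible linear change of the local variables, fixing those of lower weight, so that the variables of weight $i$ become $P_\omega^k:=\lambda^k\cdot P_\omega$ ($1\le k\le m$) together with some others, which we call \emph{idle}. This does not increase weighted degrees. In the new coordinates, every relevant vector vanishes on the idle variables.

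Expand $1[\Gamma_\omega=0]$ in characters of its variables. There are at most $p^{2L_i}$ terms, each with a coefficient of modulus at most $1$. Replacing the idle variables by uniformly random constants, and averaging, deletes exactly the terms that involve them. None of these terms is relevant, so the left side of \eqref{eq:score} changes by at most $2^{-L_i-1}$. We can therefore replace the idle variables by suitable constants, keeping the left side at least $2^{-L_i-1}$.

Pass to an event $\cE$ of probability $2^{-L^{O(1)}}$ on which $m$, and the vectors $\mu$ witnessing \eqref{eq:relevant} for $\lambda^1,\dots,\lambda^m$, do not depend on $\omega$. For each $k$, the polynomial $P_\omega^k$ now correlates with a fixed member of $\cF$. Let $K$ be a large power of $L_i$. By detection, any subevent of $\cE$ of probability at least $2^{-K}$ contains a further subevent, of probability at least $2^{-K^{C_0}-1}$, on which
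\begin{equation}\label{eq:near}
|\E_Xe(P_\omega^k-Q^k_\omega)|\ge2^{-K^{C_0}-1}
\end{equation}
for a single $Q^k\in\cG_i$. Removing such subevents repeatedly, we cover all of $\cE$, apart from probability $2^{-K}$, using at most $2^{K^{C_0}+1}$ choices of $Q^k$. Do this for each $k$ separately. Since $m2^{-K}\le\Pr(\cE)/2$, the pigeonhole principle gives $Q^1,\dots,Q^m$ that satisfy \eqref{eq:near} simultaneously on an event $\cE_{i-1}\subseteq\cE$ of probability $2^{-L^{O(1)}}$.

Append these families to $Q$. For $\omega\in\cE_{i-1}$, Theorem \ref{thm:rank} writes $P_\omega^k$ as $Q_\omega^k$ plus an expression of weighted degree at most $i$ in $L^{O(1)}$ new local polynomials of weight less than $i$. Substituting these expressions into $\Gamma_\omega$ preserves its type and removes all local variables of weight $i$.
\end{proof}

\section{Grid Norms and Density Increments}\label{sec:grid}

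We begin with a comparison lemma for linear structure.

\begin{lemma}\label{lem:linear}
Let $0<\epsilon<1$, let $F,F',b,c:G\to[0,1]$, and put $g=F-(1+\epsilon)F'$. If
\[\E_{x,y}g(x+y)b(x)c(y)\ge2^{-L},\]
then $\E_H(F-F')>0$ for some affine subspace $H$ of codimension $L^{O(1)}$.
\end{lemma}

\begin{proof}
The average is linear in each of $b$ and $c$, so we may take them to be indicator functions. Let $\epsilon_1$ be given by Theorem \ref{thm:KM} for $\epsilon/3$. Put $\sigma=2^{-8}$, and choose $0<\zeta\le\sigma^4$ with $(1+\zeta)/(1-\sqrt\zeta)\le1+\epsilon_1$. Let $r$ be a large power of $L$, let $r_1$ be a large power of $r$, and let $K$ be a large power of $r_1$.

A \emph{block} consists of cosets $X,Y$ of one subspace and nonempty sets $B\subseteq X$, $C\subseteq Y$. Let $\beta,\gamma$ be their relative densities. The \emph{score} of the block is $s=\E_{x\in X,y\in Y}g(x+y)1_B(x)1_C(y)$. Choose a block maximizing
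\[2^{-\operatorname{codim}X/K}\,s/\sqrt{\beta\gamma}.\]
The maximum is at least $2^{-L}$, and $s\le\beta\gamma$. Hence $\beta,\gamma,s\ge2^{-2L}$ and $\operatorname{codim}X\le KL$. Consider a sub-block with cosets $X',Y'$ of relative codimension at most $K$, densities $\beta',\gamma'$, and \emph{volume} $v=|X'|^2/|X|^2$. By maximality, its contribution to $s$ is at most
\begin{equation}\label{eq:contrib}
2sv\sqrt{\beta'\gamma'/(\beta\gamma)}.
\end{equation}

A set of density at least $\theta$ is $(\zeta,r)$-spread, with no smaller density, in some affine subspace of codimension $O(r\log(1/\theta))$: pass to a denser subspace for as long as possible. By removing such pieces one at a time, we can partition any set into pieces of this kind and a remainder of density less than $\theta$. We use this to partition $B\times C$ in three steps.
\begin{enumerate}
\item Partition $B$ into $(\zeta,r_1)$-spread pieces $B_i\subseteq X_i$ of densities $\beta_i\ge\sigma\beta$, and a remainder of density less than $\sigma\beta$.
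\item For each $i$, split $Y$ into cosets parallel to $X_i$. In each coset, partition $C$ into $(\zeta,r)$-spread pieces $C_{ij}\subseteq Y_{ij}$ of densities $\gamma_{ij}\ge\sigma^2\gamma$, and a remainder of density less than $\sigma^2\gamma$.
\item For each $i,j$, split $X_i$ into cosets $X'$ parallel to $Y_{ij}$. Call the block $(B_i\cap X')\times C_{ij}$ \emph{good} if $B_i$ has density at least $(1-\sqrt\zeta)\beta_i$ on $X'$, and \emph{bad} otherwise.
\end{enumerate}
All relative codimensions are at most $K$. In step 3, the set $B_i$ has density at most $(1+\zeta)\beta_i$ on $X'$ and on all its subspaces of codimension at most $r$. Thus at most a $\sqrt\zeta$ proportion of the cosets $X'$ are bad, and both sets in a good block are $(\epsilon_1,r)$-spread.

We have $\sum_i\beta_i|X_i|/|X|\le\beta$, and $\sum_j\gamma_{ij}|Y_{ij}|/|Y|\le\gamma$ for each $i$. By \eqref{eq:contrib}, the remainder in step 1 contributes at most $2s\sqrt\sigma$. The remainders in step 2 contribute at most
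\[2s\sum_i\frac{|X_i|}{|X|}\,\sigma\sqrt{\beta_i/\beta}\le2s\sqrt\sigma,\]
and the bad blocks contribute at most
\[2s\sqrt\zeta\sum_{i,j}\frac{|X_i||Y_{ij}|}{|X||Y|}\sqrt{\frac{\beta_i\gamma_{ij}}{\beta\gamma}}\le2s\sqrt\zeta\,\sigma^{-3/2}\le2s\sqrt\sigma.\]
So the good blocks contribute at least $s/2$. They are disjoint subsets of $X\times Y$, so on one of them the average of $g(x+y)$ is at least $2^{-2L-1}$.

Let $H$ be the sum of the two cosets of this block, and let $\kappa$ be the convolution of its two normalized indicators, viewed on $H$. Then $\E_Hg\kappa\ge2^{-2L-1}$. Both sets have density $2^{-O(L)}$, so $\kappa\le2^{O(L)}$. By Theorem \ref{thm:KM} we have $|\kappa-1|\le\epsilon/3$ outside a set of density $2^{-C'L}$, where $C'$ is as large a constant as we wish. Outside that set, $g\kappa\le(1+\epsilon/3)(F-F')$. It follows that $\E_H(F-F')>0$.
\end{proof}

\begin{lemma}\label{lem:shift}
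Let $1\le j\le d$ and $0<\epsilon<1$, and let $r$ be a large power of $L$. Let $f,J:G\to[0,1]$, and suppose that $f$ has average at most $\lambda$ on every nonempty $(j,r)$-cell, where $(1+\epsilon)\lambda\le1$. Then, for all but at most a $2^{-L}$ proportion of $h\in G$, every $(j-1,L)$-cell $Y$ satisfies
\[\E_x\big(f(x+h)-(1+\epsilon)\lambda\big)J(x)1_Y(x)\le2^{-L}.\]
\end{lemma}

\begin{proof}
Consider the frame of degree $j-1$ with $\Omega=X=G$ in which $\cF$ consists of the families $u(x)u'(x+h)$ with $|u|,|u'|\le1$, and $\cG_i$ consists of the families
\[Q'(x+h)-Q'(x)+Q''(x+h),\qquad\deg Q'\le i+1,\quad\deg Q''\le i.\]
We show that it detects at every scale $K$, with exponent $O(1)$.

Suppose that $|\E_xu(x)u'(x+h)e(P_h(x))|\ge2^{-K}$ for $h\in\cE$, as in the definition. Choose numbers $\sigma_h$, of modulus $1$ on $\cE$ and zero elsewhere, so that $\cD(x):=\E_h\sigma_hu'(x+h)e(P_h(x))$ satisfies $\E u\cD\ge2^{-2K}$. Expanding one copy of $\cD$, we get
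\[2^{-4K}\le\E|\cD|^2\le\E_h\big\|\overline{\cD}\,u'(\cdot+h)\big\|_{U^{i+1}}\le\|\cD\|_{U^{i+2}},\]
where the last step uses the Jensen and Gowers--Cauchy--Schwarz inequalities. Since $i+1\le d$, Theorem \ref{thm:inverse} gives $Q'$ of degree at most $i+1$ with $|\E\cD e(Q')|\ge\eta=2^{-K^{O(1)}}$. Put
\[P_h'(y)=P_h(y-h)+Q'(y-h)-Q'(y),\qquad\cD'=\E_h\sigma_he(P_h').\]
Each $P_h'$ has degree at most $i$, and $\E\cD e(Q')=\E u'e(Q')\cD'$. Hence $\E|\cD'|^2\ge\eta^2$, and so $|\E\cD'e(-Q'')|\ge\eta^2$ for some $Q''$ among the $P_h'$. Therefore $\E_h1_\cE|\E e(P_h'-Q'')|\ge\eta^2$. Substituting $y=x+h$ gives detection.

If the lemma fails, apply Lemma \ref{lem:lift} to $g_h(x)=(f(x+h)-(1+\epsilon)\lambda)J(x)$. Let $S$ list all the polynomials $Q',Q''$ that occur in the resulting global families. There are $L^{O(1)}$ of them, and they have degree at most $j$. The resulting cell is determined by $S(x)$ and $S(x+h)$. Splitting it according to these two values, we find $a,b$ and a set $E\subseteq G$ such that
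\[\E_{x,h}\big((f-(1+\epsilon)\lambda)1_{S=b}\big)(x+h)\;(J1_{S=a})(x)\;1_E(h)\ge2^{-L^{O(1)}}.\]
Apply Lemma \ref{lem:linear} with $F=f1_{S=b}$ and $F'=\lambda1_{S=b}$. It gives an affine subspace $H$ such that $H\cap\{S=b\}$ is a nonempty $(j,L^{O(1)})$-cell on which $f$ has average greater than $\lambda$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $0\le j\le d$ and $0<\epsilon<1$, and let $r$ be a large power of $L$. Suppose that $f:G\to[0,1]$ has average at most $\lambda$ on every nonempty $(j,r)$-cell, where $\lambda\ge2^{-L}$. Then $\|f\|_{j+1,R}\le(1+\epsilon)\lambda$ for every $R\le L$.
\end{proposition}

\begin{proof}
We induct on $j$. The case $j=0$ is the identity $\|f\|_{1,R}=\E f$. Let $j\ge1$ and $\eta=\epsilon/10$. We may assume that $(1+\epsilon)\lambda<1$. For $y\in G^R$ put $f_y=\prod_{a=1}^Rf(\cdot+y_a)$, so that
\[\|f\|_{j+1,R}^{R^{j+1}}=\E_y\|f_y\|_{j,R}^{R^j}.\]
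Let $r'$ be the number supplied by the inductive hypothesis for $j-1$, $\eta$ and $L^2$, and let $K$ be a large power of $Lr'$. Reveal $y_1,\dots,y_R$ in order. At step $a$ apply Lemma \ref{lem:shift}, with parameters $K$ and $\eta$, to $J=\prod_{b<a}f(\cdot+y_b)$. Outside a set of $y$ of probability at most $R2^{-K}$, every $(j-1,r')$-cell $Y$ satisfies
\[\E f_y1_Y\le((1+\eta)\lambda)^R\,\E1_Y+R2^{-K}.\]
For such $y$, \eqref{eq:warning} shows that $f_y$ has average at most $((1+2\eta)\lambda)^R$ on every nonempty $(j-1,r')$-cell. By induction, $\|f_y\|_{j,R}\le((1+4\eta)\lambda)^R$. The other $y$ contribute at most $R2^{-K}\le\eta\lambda^{R^{j+1}}$ to the average. Hence $\|f\|_{j+1,R}\le(1+5\eta)\lambda$.
\end{proof}

\section{Passing to a Subspace}\label{sec:subspace}

We cannot afford to pass to a subspace after each density increment, because each passage may take a root of the dimension. Instead we choose a single extremal cell and remove its equations one degree at a time. Each removal is made by sampling a random subspace.

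Let $S=(S_1,\dots,S_r)$ be polynomials on $G$ of degree at most $j$, where $1\le j\le d$ and $r\ge0$. Let $Z$ be their zero set, and suppose that $\|e(\mu\cdot S)\|_{U^j}\le\beta$ for every $\mu\ne0$. For an integer $M\ge p$ put
\[N=p^{r(M+1)^j},\qquad\delta=p^{p-M}+2N\beta,\]
and assume that $\delta\le1$. In the next two lemmas, $\phi$ is uniformly distributed among the affine maps $\F_p^M\to G$ with image in $Z$.

\begin{lemma}\label{lem:sampler}
At least a $1/(2N)$ proportion of all affine maps $\F_p^M\to G$ have image in $Z$. If $|u|\le1$, $u$ vanishes off $Z$, and $1\le k\le p$, then
\[\E_\phi\|u\circ\phi\|_{U^k}^{2^k}\le2p^{O(r)}\|u\|_{U^k}+\delta.\]
\end{lemma}

\begin{proof}
Let $\psi(c)=y_0+c_1y_1+\dots+c_My_M$ be a uniformly random affine map, and expand $S(\psi(c))=\sum_{|\alpha|\le j}S_\alpha(\psi)c^\alpha$. The coefficient $S_\alpha$ depends only on $y_0$ and on those $y_a$ with $\alpha_a>0$. We have
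\[1[S\circ\psi=0]=\E_\Lambda e(\Pi_\Lambda(\psi)),\qquad\Pi_\Lambda=\sum_\alpha\Lambda_\alpha\cdot S_\alpha,\]
where $\Lambda=(\Lambda_\alpha)$, with $\Lambda_\alpha\in\F_p^r$, ranges over $N_0\le N$ possibilities. For a polynomial $\sum q_\alpha c^\alpha$, write $\Lambda[\sum q_\alpha c^\alpha]=\sum q_\alpha\Lambda_\alpha$.

For an affine function $l$ on $\F_p^M$, an \emph{$l$-move} replaces $\psi$ by $\psi+lt$ for some $t\in G$. Suppose that $\mu:=\Lambda[l_1\cdots l_j]\ne0$, and that each $w_s$ is $1$-bounded and invariant under $l_s$-moves. Then
\begin{equation}\label{eq:moves}
|\E_\psi w_1\cdots w_j\,e(\Pi_\Lambda)|\le\beta.
\end{equation}
To see this, replace $\psi$ by $\psi+\sum_sl_st_s$ and apply the box inequality in $t_1,\dots,t_j$. The mixed difference of $\Pi_\Lambda$ is $T_{\mu\cdot S}(t_1,\dots,t_j)$, so the box norm is $\|e(\mu\cdot S)\|_{U^j}$. Some of the $l_s$ may be the constant $1$, so every monomial $c^\alpha$ is a product $l_1\cdots l_j$. In particular $|\E e(\Pi_\Lambda)|\le\beta$ for all $\Lambda\ne0$. The proportion in the lemma is therefore at least $(1-N\beta)/N_0\ge1/(2N_0)$.

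The directions of a random $k$-dimensional cube in $\F_p^M$ are dependent with probability at most $p^{k-M}$. The law of $\phi$ is invariant under invertible affine maps of $\F_p^M$. Hence
\[\E_\phi\|u\circ\phi\|_{U^k}^{2^k}\le p^{k-M}+2\sum_\Lambda|\E_\psi w\,e(\Pi_\Lambda)|,\]
where $w$ is the product of $u(y_0+\sum_{a\le k}\omega_ay_a)$ over $\omega\in\{0,1\}^k$, with the usual conjugations. Call $\alpha$ \emph{full} if its support is exactly $[k]$. There are three kinds of $\Lambda$.
\begin{enumerate}
\item Suppose that $\Lambda_\alpha\ne0$ for some $\alpha$ with $\alpha_a>0$ and $a>k$. Since $w$ is invariant under $c_a$-moves, \eqref{eq:moves} bounds the term by $\beta$.
\item Suppose that $\Lambda[c^\alpha(c_a-1)]\ne0$ for some full $\alpha$ with $|\alpha|<j$ and some $a\le k$. A factor of $w$ with $\omega_s=0$ is invariant under $c_s$-moves. The factor with $\omega=(1,\dots,1)$ is invariant under $(c_a-1)$-moves. Again \eqref{eq:moves} bounds the term by $\beta$.
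\item Otherwise $\Lambda$ is supported on monomials in $c_1,\dots,c_k$, and it takes a single value $\mu$ on all full $\alpha$. (If there are none, put $\mu=0$.) There are $p^{O(r)}$ such $\Lambda$. The difference $\Pi_\Lambda-\mu\cdot S(y_0+\dots+y_k)$ is a sum of terms each omitting one of $y_1,\dots,y_k$. Moreover $e(\mu\cdot S)=1$ on the support of $u$. Fixing $y_0$ and applying the box inequality bounds the term by $\|u\|_{U^k}$.
\end{enumerate}
Summing over $\Lambda$ completes the proof.
\end{proof}

For any $1$-bounded $u$, applying the case $k=1$ to $(u-\E_Zu)1_Z/2$ gives
\begin{equation}\label{eq:variance}
\E_\phi|\E(u\circ\phi)-\E_Zu|^2\le4\delta.
\end{equation}

\begin{lemma}\label{lem:transfer}
There is a constant $C$ such that the following holds. Suppose that $r,|\bs|\le L$ and $\delta\le2^{-L^C}$. Let $g:G\to[-1,1]$ satisfy $\E_Zg1_Y\le0$ for every cell $Y\subseteq G$ of type $\bs$. Then, with probability at least $1-2^{-L}$, every cell $Y\subseteq\F_p^M$ of type $\bs$ satisfies $\E(g\circ\phi)1_Y<2^{-L}$.
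\end{lemma}

\begin{proof}
Consider the frame of degree $d$ indexed by $\phi$, with $X=\F_p^M$, in which $\cF$ consists of the families $u\circ\phi$ with $|u|\le1$, and $\cG_i$ consists of the families $Q\circ\phi$ with $\deg Q\le i$. We show that it detects with exponent $O(1)$ at any scale $K\ge L$, provided that $\log_2(1/\delta)$ is at least a large power of $K$.

Suppose that $|\E(u\circ\phi)e(P_\phi)|\ge2^{-K}$ for $\phi\in\cE$, as in the definition. Let $x\in\F_p^M$ be uniform and independent of $\phi$. Choose numbers $\sigma_\phi$, of modulus $1$ on $\cE$ and zero elsewhere, so that
\[\cD(y):=\E\big[\sigma_\phi e(P_\phi(x))\bigm|\phi(x)=y\big]\]
satisfies $\E_{\phi,x}(u\cD)(\phi(x))\ge2^{-2K}$. We set $\cD(y)=0$ if the conditioning event is empty, so $\cD$ is $1$-bounded and vanishes off $Z$. Then
\[2^{-4K}\le\E_{\phi,x}|\cD(\phi(x))|^2=\E_{\phi,x}\sigma_\phi e(P_\phi(x))\overline{\cD(\phi(x))}\le\E_\phi\|\cD\circ\phi\|_{U^{i+1}}.\]
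Jensen's inequality and Lemma \ref{lem:sampler} give $\|\cD\|_{U^{i+1}}\ge2^{-O(K)}$. By Theorem \ref{thm:inverse}, some $Q$ of degree at most $i$ has $|\E_G\cD e(-Q)|\ge2^{-K^{O(1)}}$. The same bound holds for the average over $Z$. By \eqref{eq:variance}, a bound of the same form holds for the average over $\phi(x)$. That average equals $\E_\phi\sigma_\phi\E_xe(P_\phi-Q\circ\phi)$, which proves detection.

Suppose that the lemma fails. For large $C$, Lemma \ref{lem:lift} applies and gives $\Gamma$ and $Q$. Then $Y=\{\Gamma(Q)=0\}$ is a cell in $G$ of type $\bs$, and $\E((g1_Y)\circ\phi)\ge2^{-L^{O(1)}}$ with probability at least $2^{-L^{O(1)}}$. The implied constants do not depend on $C$. Since $\E_Zg1_Y\le0$, this contradicts \eqref{eq:variance}.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $0<\epsilon<1$, let $r\ge\ell\ge2$ be integers, and let $n$ be at least a large power of $r$. If $A\subseteq\F_p^n$ has density at least $2^{-\ell}$, then there is an affine subspace $W$ of dimension at least $r$ on which $A$ has density $\alpha\ge2^{-\ell-1}$, and such that $A$ has density at most $(1+\epsilon)\alpha$ on every nonempty $(d,r)$-cell of $W$.
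\end{proposition}

\begin{proof}
We choose parameters for $j=d,d-1,\dots,1$, in this order, starting from $B_d=r$ and $\kappa_d=\epsilon/(10r)$. Given $B_j$ and $\kappa_j$, put $R_j=\lceil\ell/\kappa_j\rceil$. Let $L_j$ be a large power of $B_j+R_j$, let $M_j$ be a large power of $L_j$, and let $\rho_j$ be a large power of $M_j$. Put
\[\beta_j=2^{-M_j^{d+2}},\qquad B_{j-1}=B_j+R_j+\rho_j,\qquad\kappa_{j-1}=\kappa_j/(10\rho_j).\]
Then $B_0=r^{O(1)}$, so we may assume that $n\ge B_0$. Note that $B_j\ge\sum_{i>j}R_i$, and that $\tau_j:=\kappa_1+\dots+\kappa_j\le2\kappa_j$.

The \emph{cost} of a type $\bs$ is $c(\bs)=\sum_j\kappa_js_j$. Choose a system with nonempty zero set that maximizes $2^{-c(\br)}a$, where $\br$ is its type and $a$ is the density of $A$ on its zero set. Comparison with the empty system gives $2^{-c(\br)}a\ge2^{-\ell}$, and hence $r_j\le R_j$. Let $S^j$ be the list of its $r_j$ equations of declared degree $j$. Put $c_j=\sum_{i>j}\kappa_ir_i$.

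We construct affine subspaces $\F_p^n=W_0\supseteq W_1\supseteq\dots\supseteq W_d$, with $\dim W_j\ge B_j$, satisfying the following.
\begin{enumerate}
\item[(a)] The cell $Z_j:=W_j\cap\{S^{j+1}=\dots=S^d=0\}$ is nonempty, and $A$ has density at least $2^{-\tau_j}a$ on it.
\item[(b)] On every nonempty cell of $W_j$ of type $\bs$ with $|\bs|\le B_j$, the density of $A$ is at most $2^{\tau_j+c(\bs)-c_j}a$.
\end{enumerate}
Both hold for $j=0$ by maximality. Suppose that $W_{j-1}$ has been constructed.

We first claim that $\|e(\mu\cdot S^j)\|_{U^j}\le\beta_j$ on $W_{j-1}$ for every $\mu\ne0$. Otherwise Theorem \ref{thm:rank} shows that $\mu\cdot S^j$ is a function of at most $\rho_j$ polynomials of degree less than $j$. (For $j=1$ it is constant, and none are needed.) We can then partition $Z_{j-1}$ into cells, each obtained by replacing one equation of $S^j$ by equations prescribing the values of these polynomials. Each such cell has at most $B_{j-1}$ equations and cost at most $c_{j-1}-\kappa_j+\rho_j\kappa_{j-1}$. Apply (b) to a cell on which $A$ is densest, and compare with (a). This gives
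\[\kappa_j\le2\tau_{j-1}+\rho_j\kappa_{j-1}\le\kappa_j/2,\]
a contradiction.

We may therefore sample $\phi:\F_p^{M_j}\to Z:=W_{j-1}\cap\{S^j=0\}$ as in Lemma \ref{lem:sampler}, with $\log_2(1/\delta)$ at least a large power of $L_j$. Let $W_j$ be the image of $\phi$. By the first assertion of that lemma, $\phi$ fails to be injective with probability at most $2Np^{M_j-B_{j-1}}<1/10$.

By \eqref{eq:warning} and (a), the sets $Z_{j-1}$ and $A\cap Z_{j-1}$ have density at least $2^{-\ell-1}p^{-d(B_j+R_j)}$ in $Z$. By \eqref{eq:variance}, with probability at least $9/10$ the densities of their preimages under $\phi$ are within $2^{-L_j}$ of their densities in $Z$. In that case the ratio of the two densities decreases by a factor of at most $2^{\kappa_j}$, which gives (a) for $W_j$.

For (b), fix a type $\bs$ with $|\bs|\le B_j$, and put $\theta=2^{\tau_{j-1}+c(\bs)-c_j}a\ge2^{-\ell}$. We may assume that $\theta\le1$. Let $Y\subseteq W_{j-1}$ be a cell of type $\bs$. Then $Y\cap Z$ has at most $B_{j-1}$ equations and has cost $c(\bs)+\kappa_jr_j$. So (b) for $W_{j-1}$ gives $\E_Z(1_A-\theta)1_Y\le0$. By Lemma \ref{lem:transfer} and \eqref{eq:warning}, with probability at least $1-2^{-L_j}$ the set $\phi^{-1}(A)$ has density at most
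\[\theta+2^{-L_j}p^{dB_j}\le2^{\kappa_j}\theta\]
on every nonempty cell of type $\bs$. There are at most $(B_j+1)^d$ types to consider. Thus some injective $\phi$ gives both (a) and (b), and the construction is complete.

Take $W=W_d=Z_d$. By (a), $\alpha\ge2^{-\tau_d}a\ge2^{-\ell-1}$. By (b), the density of $A$ on a nonempty $(d,r)$-cell of $W$ is at most $2^{2\tau_d+r\kappa_d}\alpha\le(1+\epsilon)\alpha$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ramsey} and \ref{thm:density}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume that $\ell$ is an integer: for general $\ell$ we round it up, which only costs a constant factor in the lower bound on $\alpha$, and we note that the proof of Proposition \ref{prop:regular} in fact gives $\alpha$ at least half the density of $A$. Let $\epsilon_0$ be as in Lemma \ref{lem:count}, and let $R$ be the least even integer with $R\ge(\ell+1)/\epsilon_0$. Let $r$ be a large power of $R$, so that $r=\ell^{O(1)}$.

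Apply Proposition \ref{prop:regular} with $\epsilon=\epsilon_0/3$ to obtain $W=x_0+V$ and $\alpha$. Define $f(x)=1_A(x_0+x)/\alpha$ on $V$. Proposition \ref{prop:grid}, applied to $\alpha f$ with $j=d$ and $L=R$, gives
\[\|f\|_{p,R}\le(1+\epsilon_0/3)^2\le1+\epsilon_0.\]
Let $E$ be the set of $h\in V$ with $\E_x\prod_{c\in\F_p}f(x+ch)<1/2$. If $E$ had density at least $2^{-\ell}$, then $\nu=\mu_E$ would contradict Lemma \ref{lem:count} with $L=\ell+1$. Every $h\in V\setminus E$ satisfies the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Let $\ell=\lceil t\log_2p\rceil+1$ and $n=\lceil\ell^C\rceil$, with $C$ as in Theorem \ref{thm:density}. Let $A\subseteq\F_p^n$ have at least $p^{n-t+1}$ elements. That theorem gives a subspace $V$, with $|V|\ge2^\ell$, in which $V\setminus A^\to$ has density at most $2^{-\ell}$. Take a uniformly random linear map $\F_p^t\to V$. Each nonzero vector is sent to $0$ or outside $A^\to$ with probability at most $2^{1-\ell}\le p^{-t}$. There are fewer than $p^t$ nonzero vectors, so some such map is injective and has its image in $A^\to$. Hence $m_p(t)\le n\le t^{C_p}$, and $R_p(2,t)\le m_p(t)$ by \cite[Lemma 6.2]{FY}.

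The lower bound is a standard counting argument. Let $t\ge p$ and $nt<\binom{t+p-2}{p-1}$. A random homogeneous polynomial of degree $p-1$ on $\F_p^n$ vanishes on a given $t$-dimensional subspace with probability $p^{-\binom{t+p-2}{p-1}}$, and there are at most $p^{nt}$ such subspaces. So some such polynomial $P$ vanishes on none of them. By \eqref{eq:warning}, the set $A=\{P=0\}$ has density at least $p^{1-p}\ge p^{1-t}$. If $x+\F_ph\subseteq A$, then $c\mapsto P(x+ch)$ is the zero polynomial, and its coefficient of $c^{p-1}$ is $P(h)$. Thus $A^\to\subseteq\{P=0\}$ contains no $t$-dimensional subspace. Therefore $m_p(t)\ge\frac1t\binom{t+p-2}{p-1}=\Omega(t^{p-2})$.
\end{proof}

\section{Concluding Remarks}

We have not proved Conjecture \ref{conj} when $q$ is a proper prime power. The proof of Lemma \ref{lem:count} works over every finite field, with $q$ in place of $p$. However, the grid norm it requires is then governed by polynomials of degree $q-1$, which is at least the characteristic. Theorems \ref{thm:inverse} and \ref{thm:rank}, and Lemma \ref{lem:sampler}, would need counterparts for nonclassical polynomials.

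Theorem \ref{thm:ramsey} shows that the exponent in the bound for $m_p(t)$ must grow with $p$, and it would be interesting to determine it. The lower bound does not apply to $R_p(2,t)$. We do not know whether $R_p(2,t)=O_p(t^C)$ for an absolute constant $C$.

\end{document}
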